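\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\E{{\mathbb E}}
\newcommand\bbP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Short distances in random metric spaces of odd diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

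\begin{abstract}
Let $r\geq3$ be odd. We count the metric spaces on $n$ labeled points with distances in $\{1,\dots,r\}$ and describe a typical one. Mubayi and Terry found the leading term of the logarithm of the count and conjectured that the next term has order $n\log n$. We show that it has order $n\log^2n$, and we compute the logarithm up to an additive error of $n^{o(1)}$.

Infinitely many templates attain the leading term, and the tie between them is broken by a sparse graph. In almost every space the smallest distance is $(r-1)/2$, and the pairs at this distance form a nearly regular graph of logarithmic degree with few short cycles. From this description we obtain a first-order sentence whose probability does not converge. This confirms the failure of the 0--1 law predicted by Mubayi and Terry and disproves the limit law that they conjectured in its place.
\end{abstract}

\maketitle

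\section{Introduction}
Many classes of finite structures are dominated by the members that fit one simple template. Erd\H{o}s, Kleitman, and Rothschild \cite{EKR} showed this for triangle-free graphs, where the template is a bipartition. Kleitman and Rothschild \cite{KR} showed it for partial orders, where the template has three layers. Such a description gives an asymptotic count and often a logical 0--1 law as well \cite{KPR,Compton}. Much less is understood when infinitely many templates contribute equally to the leading order of the count. This paper concerns a basic class in which such a tie occurs: metric spaces with bounded integer distances.

Let $\cM_r(n)$ be the set of metrics on $[n]$ whose nonzero values lie in $[r]$, and let $m:=\lceil(r+1)/2\rceil$. Mubayi and Terry \cite{MT} proved that
\begin{equation}\label{eq:MT}
|\cM_r(n)|=m^{\binom n2+o(n^2)}
\end{equation}
for every fixed $r\geq3$. For even $r$ they went much further. Almost every space then has all its distances in $[r/2,r]$, so $|\cM_r(n)|=(1+o(1))\,m^{\binom n2}$ and a first-order 0--1 law holds.

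For odd $r=2m-1$, every partition of $[n]$ gives a template: choose distances from $[m-1,r-1]$ inside the parts and from $[m,r]$ between them. Each template produces exactly $m^{\binom n2}$ metrics. Mubayi and Terry showed that almost every metric is within $o(n^2)$ changes of some template, and they left the finer structure open. They also made two conjectures about odd $r$. The first is that the error term in \eqref{eq:MT} is $\Theta(n\log n)$, the lower bound obtained by placing the distance $m-1$ on a matching. The second is that $\cM_r(n)$ has a first-order limit law but no 0--1 law. To our knowledge both have remained open, and no upper bound of order $n^{1+o(1)}$ was known for the error term.

We settle both conjectures and determine the typical structure for every odd $r$. The error term has order $n\log^2n$. The 0--1 law fails as predicted, but so does the limit law. A similar tie arises in the work of van der Poel \cite{vdP} on graphs with no induced star. There a cloning argument gives an extremal inequality with infinitely many tight cases, and the entropy of a sparse remainder decides which case is typical. We apply a loosely analogous comparison directly to the count, which allows us to determine the sparse part almost exactly.

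\subsection{Main results}
From now on $r=2m-1\geq3$ is fixed, and
$$\theta:=1-\frac1m\,,\qquad \beta:=\ln\frac1\theta=\ln\frac{r+1}{r-1}\,.$$
Define
\begin{equation}\label{eq:phi}
a_k:=\frac{\theta^{\binom k2}}{m^{k/2}\,k!}\,,\qquad \phi(x):=\sum_{k\geq0}a_kx^k\,,\qquad \Psi_r(n):=\max_{x\geq0}\left\{n\ln\phi(x)-\frac{x^2}{2}\right\}.
\end{equation}
Our first theorem gives the number of metrics.

\begin{theorem}\label{thm:count}
Fix an odd integer $r\geq3$. There is a constant $C=C(r)$ such that
$$\ln|\cM_r(n)|=\binom n2\ln m+\Psi_r(n)+O\big(e^{C\sqrt{\ln n}}\big)\,.$$
In particular,
$$\ln|\cM_r(n)|=\binom n2\ln m+\frac{n\ln^2n}{8\beta}-\frac{n\ln n\,\ln\ln n}{4\beta}+O(n\ln n)\,.$$
\end{theorem}

For example, $\log_2|\cM_3(n)|=\binom n2+(\frac18+o(1))\,n\log_2^2n$.

The \emph{short graph} of a metric consists of the pairs at distance $m-1$. To see where the second term comes from, suppose that the short graph is $k$-regular. It can be chosen in roughly $n^{nk/2}$ ways. Two points with a common neighbor cannot be at distance $r$, which costs a factor $\theta$ on each of roughly $nk^2/2$ pairs. The best choice is $k\approx\ln n/(2\beta)$. The next theorem confirms this picture. As usual, \emph{almost every} refers to a proportion tending to 1 as $n\to\infty$.

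\begin{theorem}\label{thm:structure}
Fix an odd integer $r\geq3$. There is a constant $C=C(r)$ such that almost every metric in $\cM_r(n)$ has the following properties:
\begin{enumerate}[label=\textit{(\roman*)}]
\item Any two distinct points are at distance at least $m-1$.
\item Every degree in the short graph is within $C\sqrt{\ln n}$ of $\ln n/(2\beta)$.
\item At most $e^{C\sqrt{\ln n}}$ edges of the short graph lie on a cycle of length 3 or 4.
\end{enumerate}
\end{theorem}

Given \textit{(i)} and the short graph, the other distances are independent and have explicit distributions (Lemma~\ref{lem:weight}). All but $O(n\log n)$ of the distances lie in $[m,r]$, so the typical template is the partition into singletons.

Finally, regard a metric as a structure with one binary relation for each distance in $[r]$. For a first-order sentence $\sigma$, let $\mu_n(\sigma)$ be the proportion of $\cM_r(n)$ that satisfies $\sigma$. A \emph{limit law} asserts that $\mu_n(\sigma)$ converges for every $\sigma$. A \emph{0--1 law} asserts in addition that every limit is 0 or 1.

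\begin{theorem}\label{thm:logic}
For every odd $r\geq3$ there is a first-order sentence $\sigma$ such that
$$\liminf_{n\to\infty}\mu_n(\sigma)=0\qquad\text{and}\qquad\limsup_{n\to\infty}\mu_n(\sigma)=1\,.$$
\end{theorem}

\subsection{Overview of proofs}
We first show that distances below $m-1$ are exponentially unlikely. Once they are excluded, the triangle inequality forbids just one colored star: two short edges whose outer ends are at distance $r$. Summing over the distances that are not short leaves the partition function
$$Z_n=\sum_G\lambda^{e(G)}\theta^{e(G^2)}\,,\qquad\lambda:=\frac1{m-1}\,,$$
where $G^2$ joins the vertices at distance 1 or 2 in $G$. The tie between the templates now takes the form
\begin{equation}\label{eq:tie}
\theta(1+\lambda)=1\,.
\end{equation}
In a dense cluster of short edges, the freedom to choose the edges cancels their penalty exactly. An estimate that loses even a small constant factor per pair is therefore of no use.

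The extremal inequality in \cite{vdP} is proved by comparing the weighted degrees at the two ends of an edge and cloning the better end. Our counterpart is Lemma~\ref{lem:clone}, in which the weighted degree is the size of the ball of radius 2. Suppose that $v$ has large degree and that its ball is at least as large as that of a suitable neighbor $x$. We describe the neighborhood of $v$ as a subset of the ball of $x$, together with a few exceptions. By \eqref{eq:tie}, the penalty at $v$ pays for this description in full. Such a vertex contributes only a factor $O(n)$ to $Z_n$.

A vertex in the sparse part contributes a factor $e^{\Theta(\log^2n)}$, so it should win the comparison. To make this rigorous we use induction on $n$. If $Z_n/Z_{n-1}$ is large, then the cloning estimate rules out dense clusters. It follows that many vertices have small degree, and attaching a new vertex to them shows that $Z_{n+1}/Z_n$ is large as well. Adding and deleting edges then gives Theorem~\ref{thm:structure}, from which Theorem~\ref{thm:count} follows.

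For Theorem~\ref{thm:logic}, the neighborhoods in the short graph provide small definable sets, and the pairs at distance $r$ allow us to quantify over families of subsets of these sets.

\subsection{Related work}
\subsubsection{Counting metric spaces}
Balogh and Wagner \cite{BW} used hypergraph containers to extend \eqref{eq:MT} to growing $r$. General counting theorems for hereditary classes of colored structures were proved by Terry \cite{Terry} and by Falgas-Ravry, O'Connell, and Uzzell \cite{FOU}. These results concern the leading term. For real distances in $[0,2]$, Kozma, Meyerovitch, Peled, and Samotij \cite{KMPS} proved that the polytope of metrics has volume $e^{\Theta(n^{3/2})}$.

\subsubsection{Sources of the method}
Cloning goes back to Zykov \cite{Zykov}. The use of a sparse remainder to choose among infinitely many optimizers appears in the work of Perkins and van der Poel \cite{PvdP} and in \cite{vdP}. We share this theme with those two papers but use none of their theorems. Counting by deleting one or two vertices is the method of Kleitman and Rothschild \cite{KR}, which Mubayi and Terry applied to even $r$. Describing a neighborhood through a few of its members is in the spirit of Kleitman and Winston \cite{KW}. Our nonconvergence argument follows the strategy of Shelah and Spencer \cite{SS}, who interpreted arithmetic on small definable sets in sparse random graphs.

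\subsection{Future directions}
An asymptotic formula for $|\cM_r(n)|$ itself would require the contribution of the short cycles, which our error term absorbs. It would also be interesting to let $r$ grow with $n$. The term $n\ln^2n/(8\beta)$ is roughly linear in $r$, and we do not know how it passes into the $n^{3/2}$ behavior found in \cite{KMPS}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the tools and introduces the weighted model. Section~\ref{sec:small} removes the distances below $m-1$, and Section~\ref{sec:lower} gives the lower bound on $Z_n$. The cloning estimate is in Section~\ref{sec:clone}. Theorems~\ref{thm:structure}, \ref{thm:count}, and~\ref{thm:logic} are proved in Sections~\ref{sec:structure}, \ref{sec:upper}, and~\ref{sec:logic}, respectively.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Metrics are denoted by $\rho$, and intervals of distances consist of integers. Implicit constants depend only on $r$, and $n$ is assumed to be large. We write
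$$L:=\ln n\,,\qquad d:=\frac{L}{2\beta}\,,\qquad\text{so that}\qquad\theta^{2d}=\frac1n\,.$$
Note that $0<\lambda\leq1$, $\frac12\leq\theta<1$, and $\lambda\theta=1/m$.

Path distance in a graph $G$ is called \emph{$G$-distance}. The \emph{ball} $B_G(x)$ is the set of vertices at $G$-distance at most 2 from $x$, including $x$. For a vertex set $S$, let $N_G[S]$ consist of $S$ and all neighbors of vertices in $S$. An edge is \emph{cyclic} if it lies on a cycle of length 3 or 4.

\subsection{Two counting theorems}
For a partition $\Pi$ of $[n]$, the \emph{palette} $P_\Pi(xy)$ is $[m-1,r-1]$ if $x$ and $y$ lie in the same part and is $[m,r]$ otherwise. Every palette has $m$ elements. The following is the odd case of the approximate structure theorem of Mubayi and Terry.

\begin{theorem}[\cite{MT}]\label{thm:MT}
For every $\delta>0$ there is $c>0$ such that, for all large $n$, all but $e^{-cn^2}|\cM_r(n)|$ of the metrics $\rho\in\cM_r(n)$ admit a partition $\Pi$ with $\rho(x,y)\in P_\Pi(xy)$ for all but at most $\delta n^2$ pairs $xy$.
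\end{theorem}

Let $d_1,\dots,d_n$ be nonnegative integers with even sum $D$, and let $\Delta:=\max_vd_v$. Counting pairings of half-edges shows that at most $(D-1)!!/\prod_vd_v!$ graphs have this degree sequence. We also need a theorem of McKay.

\begin{theorem}[\cite{McKay}]\label{thm:McKay}
If $\Delta=o(D^{1/4})$, then the number of graphs with degree sequence $d_1,\dots,d_n$ is
$$\frac{(D-1)!!}{\prod_vd_v!}\,e^{-\nu-\nu^2+o(1)}\,,\qquad\text{where}\quad\nu:=\frac1{2D}\sum_vd_v(d_v-1)\leq\frac\Delta2\,.$$
\end{theorem}

By Stirling's formula, for even $D\geq2$ we have
\begin{equation}\label{eq:stirling}
(D-1)!!=\Theta\big((D/e)^{D/2}\big)\,,\qquad\text{and}\qquad(D/e)^{D/2}=\max_{x\geq0}x^De^{-x^2/2}\,.
\end{equation}

\subsection{The weighted model}
Let $\cM^\ast_r(n)$ be the set of metrics in $\cM_r(n)$ whose nonzero values are all at least $m-1$. For graphs $G$ on $[n]$, define
$$w(G):=\lambda^{e(G)}\theta^{e(G^2)}\,,\qquad Z_n:=\sum_Gw(G)\,,\qquad\bbP_n(G):=\frac{w(G)}{Z_n}\,,\qquad R_n:=\frac{Z_n}{Z_{n-1}}\,.$$

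\begin{lemma}\label{lem:weight}
We have $|\cM^\ast_r(n)|=m^{\binom n2}Z_n$, and the short graph $G$ of a uniformly random element of $\cM^\ast_r(n)$ has law $\bbP_n$. Given $G$, the other distances are independent. They are uniform on $[m,r-1]$ for pairs at $G$-distance 2, and uniform on $[m,r]$ for pairs outside $G^2$.
\end{lemma}
\begin{proof}
Among triples of values in $[m-1,2m-1]$, only $(m-1,m-1,2m-1)$ violates the triangle inequality. Hence the metrics with short graph $G$ are exactly the assignments described in the statement. Their number is $(m-1)^{e(G^2)-e(G)}m^{\binom n2-e(G^2)}=m^{\binom n2}w(G)$.
\end{proof}

Fix a vertex $v$. For a graph $H$ on $[n]\setminus\{v\}$ and $S\subseteq V(H)$, let $H+S$ be obtained by adding $v$ with neighborhood $S$. Let $u_H(S)$ count the pairs in $S$ that are not edges of $H^2$. Adding $v$ creates these pairs in the square, together with the pairs $vy$ for $y\in N_H[S]$. Thus
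\begin{equation}\label{eq:omega}
w(H+S)=w(H)\,\omega_H(S)\,,\qquad\text{where}\quad\omega_H(S):=\lambda^{|S|}\theta^{|N_H[S]|+u_H(S)}\,.
\end{equation}
Summing over $H$ shows that every family $\cA$ of graphs on $[n]$ satisfies
\begin{equation}\label{eq:delete}
\bbP_n(\cA)\leq\frac1{R_n}\max_H\sum_{S:\,H+S\in\cA}\omega_H(S)\,.
\end{equation}
In the same way, writing $\E_n$ for expectation over $G\sim\bbP_n$, we have
\begin{equation}\label{eq:add}
R_{n+1}=\E_n\sum_{S\subseteq[n]}\omega_G(S)\geq1\,.
\end{equation}

\section{Distances Below \texorpdfstring{$m-1$}{m-1}}\label{sec:small}
This section reduces the problem to $\cM^\ast_r(n)$. For $r=3$ there is nothing to prove, so assume $r\geq5$.

\begin{proposition}\label{prop:small}
There is $c>0$ such that $|\cM_r(n)|=(1+O(e^{-cn}))\,|\cM^\ast_r(n)|$.
\end{proposition}

We say that $\rho$ is \emph{$\epsilon$-rich} for $\Pi$ if the following holds for all $X,Y\subseteq[n]$ and $a\in[r]$: if at least $\epsilon n^2$ pairs $(x,y)\in X\times Y$ with $x\neq y$ satisfy $a\in P_\Pi(xy)$, then one of these pairs has $\rho(x,y)=a$.

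\begin{lemma}\label{lem:rich}
For every $\epsilon>0$ there is $c>0$ such that all but $e^{-cn^2}|\cM_r(n)|$ of the metrics in $\cM_r(n)$ are $\epsilon$-rich for some partition.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:MT} with a small $\delta\leq\epsilon/4$. We count the metrics that follow the palettes of some $\Pi$ outside at most $\delta n^2$ pairs but are not $\epsilon$-rich for $\Pi$. There are $e^{O(nL)}$ choices for $\Pi$ and a violating triple $(X,Y,a)$. There are $e^{O(\delta\ln(1/\delta))n^2}$ choices for the exceptional pairs and their distances. Every other pair has at most $m$ possible distances, and at least $\epsilon n^2/4$ of them have at most $m-1$. The total is at most
$$m^{\binom n2}\,\theta^{\epsilon n^2/4}\,e^{O(\delta\ln(1/\delta))n^2+O(nL)}\,.$$
Since $|\cM_r(n)|\geq m^{\binom n2}$, this suffices when $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:extend}
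Fix $\eta>0$, and let $\rho\in\cM_r(n)$ be $(\eta^2/4)$-rich for $\Pi$. Let $f(x)$ be the distance from $x$ to the new point in an extension of $\rho$ to $\cM_r(n+1)$. Then there is a set $Q$, either empty or a part of $\Pi$, such that with at most $2\eta n$ exceptions, $f(x)\in[m-1,r-1]$ for $x\in Q$ and $f(x)\in[m,r]$ for $x\notin Q$.
\end{lemma}
\begin{proof}
Let $X_0:=\{x:f(x)\leq m-2\}$. The value $r-1$ lies in every palette but does not occur inside $X_0$, so $|X_0|\leq\eta n$. Let $X_1:=\{x:f(x)=m-1\}$. If $|X_1|\leq\eta n$, take $Q=\emptyset$.

Suppose that $|X_1|>\eta n$. The distance $r$ does not occur inside $X_1$, so fewer than $\eta^2n^2/4$ ordered pairs in $X_1$ lie in different parts. By averaging, some part $Q$ satisfies $|X_1\setminus Q|\leq\eta n/4$, and hence $|X_1\cap Q|\geq\eta n/2$. Let $X_2:=\{x\in Q:f(x)=r\}$. All distances between $X_1\cap Q$ and $X_2$ are at least $m$, although the palettes of these pairs contain $m-1$. Therefore $|X_2|\leq\eta n/2$. The exceptions all lie in $X_0\cup(X_1\setminus Q)\cup X_2$.
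\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $\rho\in\cM_r(n)$ be as in Lemma~\ref{lem:extend}. We count its extensions by two points $u,v$ with $\rho(u,v)\leq m-2$. Specify $\rho(u,v)$, the sets $Q$ for $u$ and $v$, the at most $4\eta n$ exceptional points, and the distances from these points to $u$ and $v$. For every other point $x$, the distances $\rho(u,x)$ and $\rho(v,x)$ lie in prescribed intervals of $m$ integers and differ by at most $m-2$. This leaves at most $m^2-1$ choices. For a small fixed $\eta$, the number of extensions is therefore at most
$$r(n+1)^2\binom{n}{\leq4\eta n}r^{8\eta n}(m^2-1)^n\leq m^{2n}e^{-c_1n}\,,$$
where $c_1>0$. Any other metric has at most $r^{2n+1}$ extensions by two points. Summing over the choice of $\{u,v\}\subseteq[n+2]$ and using Lemma~\ref{lem:rich}, we find $c>0$ such that
$$|\cM_r(n+2)\setminus\cM^\ast_r(n+2)|\leq m^{2n}e^{-cn}|\cM_r(n)|\,.$$
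Lemma~\ref{lem:weight} and \eqref{eq:add} give $|\cM^\ast_r(n+2)|\geq m^{2n}|\cM^\ast_r(n)|$. Thus the ratio $h_n:=|\cM_r(n)|/|\cM^\ast_r(n)|$ satisfies $h_{n+2}\leq1+e^{-cn}h_n$ for all large $n$. It follows that $h_n$ is bounded, and then that $h_n=1+O(e^{-cn})$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
In this section we estimate $\Psi_r(n)$ and bound $Z_n$ from below. Since $\sum_{k\geq0}2^{-k}=2$, we have
\begin{equation}\label{eq:phi-max}
\max_ka_kx^k\leq\phi(x)\leq2\max_ka_k(2x)^k\,.
\end{equation}
In particular $\ln\phi(x)=O(\ln^2(2+x))$, so the maximum in \eqref{eq:phi} is attained.

\begin{lemma}\label{lem:Psi}
We have $\displaystyle\Psi_r(n)=\frac{nL^2}{8\beta}-\frac{nL\ln L}{4\beta}+O(nL)$.
\end{lemma}
\begin{proof}
We have $\ln a_k=-\beta k^2/2-k\ln k+O(k)$ and $\max_xx^{nk}e^{-x^2/2}=(nk/e)^{nk/2}$. Hence \eqref{eq:phi-max} gives
$$\frac{\Psi_r(n)}{n}=\sup_{k\geq0}\left\{\frac k2\ln\frac nk-\frac{\beta k^2}2+O(k+1)\right\},$$
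where the first summand is 0 for $k=0$. The expression in braces is negative for $k>4d$. For $k\leq4d$, replacing $\ln(n/k)$ by $\ln(n/L)$ changes it by $O(L)$. The resulting quadratic has maximum $\ln^2(n/L)/(8\beta)+O(1)$ over the integers in this range.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\ln Z_n\geq\Psi_r(n)-O(L^2)$.
\end{lemma}
\begin{proof}
Let $x$ attain the maximum in \eqref{eq:phi}. Lemma~\ref{lem:Psi} and the bound on $\ln\phi$ imply $1\leq x\leq n$. Put $K:=\lceil8d\rceil+1$. For $k>K$ we have $\theta^{(k-1)/2}\leq n^{-2}$, so $a_kx^k\leq n^{-k}$. As $\phi(x)\geq1$, it follows that $\sum_{k\leq K}a_kx^k\geq(1-n^{-2})\phi(x)$.

Consider the sequences with $d_1,\dots,d_{n-1}\in[0,K]$ in which $d_n\in\{0,1\}$ is chosen to make $D=\sum_vd_v$ even. Summing over them gives
\begin{equation}\label{eq:seqs}
\sum x^D\prod_va_{d_v}\geq\frac{\phi(x)^{n-1}}{2\sqrt m}\geq\phi(x)^ne^{-O(L^2)}\,.
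\end{equation}
The sequences with $D\leq n$ contribute at most $x^n\phi(1)^n=e^{O(nL)}$. This is negligible because $\phi(x)^n\geq e^{\Psi_r(n)}$, so we discard them.

Every graph satisfies $e(G^2)\leq e(G)+\sum_v\binom{d_v}2$, where the $d_v$ are its degrees. Hence $w(G)\geq m^{-D/2}\prod_v\theta^{\binom{d_v}2}$. By Theorem~\ref{thm:McKay} and \eqref{eq:stirling}, the graphs with any one of the remaining degree sequences have total weight at least
$$e^{-O(L^2)}(D-1)!!\prod_va_{d_v}\geq e^{-O(L^2)}e^{-x^2/2}x^D\prod_va_{d_v}\,.$$
Now sum over the sequences and apply \eqref{eq:seqs}.
\end{proof}

\section{The Cloning Estimate}\label{sec:clone}
The next lemma is the main tool for the upper bound. It loses only a factor $O(n)$, however dense the graph is near the deleted vertex.

\begin{definition}[Dominant vertex]
A vertex $v$ of $G$ is \emph{dominant} if $\deg(v)\geq8d$ and at least half of its neighbors $x$ satisfy $|B_G(x)|\leq|B_G(v)|$.
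\end{definition}

\begin{lemma}\label{lem:clone}
For every $v\in[n]$ we have $\bbP_n\{v\text{ is dominant}\}\leq3n/R_n$.
\end{lemma}
\begin{proof}
Fix $H$, and suppose that $v$ is dominant in $G=H+S$. We have
$$\sum_{x\in S}|S\setminus B_H(x)|=2u_H(S)\,.$$
By averaging over the neighbors in the definition, some $x\in S$ satisfies both $|B_G(x)|\leq|B_G(v)|$ and $|S\setminus B_H(x)|\leq4u_H(S)/|S|$. Put $S_1:=S\cap B_H(x)$ and $S_2:=S\setminus B_H(x)$. The two conditions give
$$|B_H(x)|\leq|B_G(x)|-1\leq|B_G(v)|-1=|N_H[S]|\qquad\text{and}\qquad u_H(S)\geq2d\,|S_2|\,.$$
Therefore \eqref{eq:omega} implies
$$\omega_H(S)\leq\theta^{|B_H(x)|}\,\lambda^{|S_1|}\,n^{-|S_2|}\,.$$
We sum the right-hand side over all $x$, all $S_1\subseteq B_H(x)$, and all $S_2\subseteq V(H)$. By \eqref{eq:tie}, the result is at most
$$\sum_x\big(\theta(1+\lambda)\big)^{|B_H(x)|}\left(1+\frac1n\right)^{n}\leq3n\,.$$
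The lemma follows from \eqref{eq:delete}.
\end{proof}

Let $\cB$ be the set of graphs on $[n]$ in which every ball has at most $17d^2$ vertices.

\begin{corollary}\label{cor:balls}
We have $\bbP_n\{G\notin\cB\}\leq4n^2/R_n$.
\end{corollary}
\begin{proof}
Let $G\notin\cB$, and let $v$ have a largest ball. Then either $v$ is dominant, or $\deg(v)<8d$ and $|B_G(v)|>17d^2$. Fix $v$ and $H=G-v$. In the second case there are at most $n^{8d}=\theta^{-16d^2}$ choices for the neighborhood $S$, and each has $\omega_H(S)\leq\theta^{17d^2-1}$. By \eqref{eq:delete}, this case has probability at most $1/R_n$. Add the bound from Lemma~\ref{lem:clone} and sum over $v$.
\end{proof}

\section{The Structure of the Short Graph}\label{sec:structure}
In this section we prove Theorem~\ref{thm:structure}. Call $n$ \emph{good} if
\begin{equation}\label{eq:good}
R_n\geq n^{d/5}=\exp\!\left(\frac{\ln^2n}{10\beta}\right).
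\end{equation}
We first describe $\bbP_n$ for good $n$, and then show that every large $n$ is good.

\subsection{Branching vertices}
For each vertex $v$ of $G$, fix a maximal set of neighbors of $v$ whose pairwise distances in $G-v$ are at least 5. We call it the \emph{net} of $v$, and we call the other neighbors \emph{extra}. In $G-v$, each extra neighbor is within distance 4 of the net, and every vertex is within distance 2 of at most one member of the net.

We say that $v$ is \emph{branching} if its net has at least $d/10$ members and it has at most 40 extra neighbors. We say that $v$ is \emph{heavy} if $\deg(v)>L^{3/2}$.

\begin{lemma}\label{lem:branch}
As $n\to\infty$ through good values, every vertex is branching with $\bbP_n$-probability $1-o(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clone}, Corollary~\ref{cor:balls}, and \eqref{eq:good}, with probability $1-o(1)$ we have $G\in\cB$ and no vertex is dominant.

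Fix $v$ and write $G=H+S\in\cB$. Let $S_0$ be the net of $v$, let $j:=|S_0|$, and let $t:=|S\setminus S_0|$. At most $(17d^2)^3\leq L^7$ vertices are within $H$-distance 4 of $S_0$. Hence, given $H$, $S_0$, and $t$, there are at most $L^{7t}$ choices for $S$. We exclude two possibilities for $v$.

\smallskip
\noindent\textbf{Case 1: $j<d/10$ and $v$ is not heavy.}
Given $H$, the number of choices for $S$ is at most
$$n^{d/10}\sum_{t\leq L^{3/2}}L^{7t}\leq n^{d/9}\,.$$
Since $\omega_H(S)\leq1$, it follows from \eqref{eq:delete} and \eqref{eq:good} that this case has probability at most $n^{d/9-d/5}\leq n^{-2}$.

\smallskip
\noindent\textbf{Case 2: $j\geq d/10$ and $t>40$.}
Each extra neighbor is at $H$-distance at least 3 from at least $j-1$ members of $S_0$. Thus $u_H(S)\geq u_H(S_0)+t(j-1)$, which gives
$$\omega_H(S)\leq\omega_H(S_0)\,\theta^{t(j-1)}\leq\omega_H(S_0)\,(2n^{-1/20})^t\,.$$
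This case therefore has probability at most
$$\frac1{Z_n}\sum_H\sum_{S_0}w(H)\,\omega_H(S_0)\sum_{t\geq41}(2L^7n^{-1/20})^t=\sum_{t\geq41}(2L^7n^{-1/20})^t\leq n^{-2}\,.$$

By a union bound over $v$, with probability $1-o(1)$ we have $G\in\cB$, no vertex is dominant, and every vertex is branching or heavy. It remains to show that such a graph has no heavy vertex. Suppose otherwise, and choose a heavy vertex $v$ whose ball is largest among the heavy vertices.

For each branching neighbor $x$ of $v$, let $Y_x$ consist of the members of the net of $x$ that are at distance at least 3 from $v$ in $G-x$. Then $Y_x\subseteq B_G(v)$ and $|Y_x|\geq d/10-1$. These sets are pairwise disjoint. Indeed, if $y\in Y_x\cap Y_{x'}$ with $x\neq x'$, then $yx'v$ is a path of length 2 in $G-x$. Consequently $v$ has at most $17d^2/(d/10-1)=O(L)$ branching neighbors. As $\deg(v)>L^{3/2}$, at least half of its neighbors are heavy. By the choice of $v$ it is dominant, a contradiction.
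\end{proof}

Let $\cG$ be the set of graphs on $[n]$ in which every vertex is incident with at most 80 cyclic edges. This set is closed under deleting edges.

If $vx$ is cyclic, then $x$ is within distance 2 of another neighbor of $v$ in $G-v$. So $x$ is either extra, or it is the unique member of the net within distance 2 of some extra neighbor. It follows that a graph whose vertices are all branching belongs to $\cG$.

\begin{lemma}\label{lem:edge}
Let $C_0:=\theta^{-162}$. If $G\in\cG$ and $uv\in E(G)$, then
$$w(G)\leq C_0\,\theta^{\deg(u)+\deg(v)}\,w(G-uv)\,.$$
\end{lemma}
\begin{proof}
Let $y\neq u$ be a neighbor of $v$ such that $vy$ is not cyclic. Then $uvy$ is the only path of length at most 2 from $u$ to $y$, so deleting $uv$ removes $uy$ from $G^2$. There are at least $\deg(v)-81$ such pairs. By symmetry, at least $\deg(u)-81$ other pairs are removed.
\end{proof}

\subsection{The induction on \texorpdfstring{$n$}{n}}
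\begin{lemma}\label{lem:low}
As $n\to\infty$ through good values, with $\bbP_n$-probability $1-o(1)$ at least $n/25$ vertices have degree at most $d$.
\end{lemma}
\begin{proof}
For a fixed pair $uv$, the map $G\mapsto G-uv$ is injective on graphs containing $uv$. Hence Lemma~\ref{lem:edge} gives
$$\bbP_n\{G\in\cG,\ uv\in E(G),\ \deg(u)+\deg(v)>2d\}\leq C_0\theta^{2d}=\frac{C_0}n\,.$$
By Lemma~\ref{lem:branch} and Markov's inequality, with probability $1-o(1)$ the graph has at least $nd/20$ edges, and at most $nd/100$ of them satisfy $\deg(u)+\deg(v)>2d$. Then at least $nd/25$ edges have an end of degree at most $d$. Each such vertex accounts for at most $d$ of these edges.
\end{proof}

\begin{proposition}\label{prop:good}
Every sufficiently large $n$ is good.
\end{proposition}
\begin{proof}
Let $n$ be large and good, and put $s:=\lfloor d\rfloor$. If $S$ consists of $s$ vertices of degree at most $d$, then $\omega_G(S)\geq\lambda^s\theta^{s(d+1)+\binom s2}$. By \eqref{eq:add} and Lemma~\ref{lem:low},
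$$R_{n+1}\geq\frac12\left(\frac{n}{25s}\right)^{s}\lambda^s\theta^{s(d+1)+\binom s2}\geq n^{d}\,\theta^{3d^2/2}\,e^{-O(L\ln L)}=n^{d/4}e^{-O(L\ln L)}\,.$$
Hence $n+1$ is good.

It remains to show that there are arbitrarily large good integers. If there were not, then $\ln Z_n\leq nL^2/(10\beta)+O(1)$, contrary to Lemmas~\ref{lem:Psi} and~\ref{lem:lower}.
\end{proof}

\subsection{Degrees and short cycles}
\begin{proposition}\label{prop:graph}
There is a constant $C$ such that, with $\bbP_n$-probability $1-o(1)$, every degree is within $C\sqrt L$ of $d$ and at most $e^{C\sqrt L}$ edges are cyclic.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:good}, Lemmas~\ref{lem:branch} and~\ref{lem:low} apply to all large $n$. Let $k:=\lceil\sqrt{6L/\beta}\,\rceil$, so that $\theta^{k^2}\leq n^{-6}$.

\smallskip
\noindent\textbf{Minimum degree.}
Fix $v$. Let $\cD_v$ be the set of graphs in which $\deg(v)\leq d-k$ and at least $n/25$ vertices have degree at most $d$. Given $G\in\cD_v$, form $G'$ by joining $v$ to $k$ new neighbors of degree at most $d$. This can be done in at least $(n/(30k))^k$ ways. The number of pairs added to the square is at most
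$$k(d+1)+k(d-k)+\binom k2\leq2dk+k-\frac{k^2}2\,,$$
so $w(G')\geq(mn)^{-k}n^3w(G)$. Each $G'$ arises from at most $d^k$ graphs $G$. Double counting gives $\bbP_n(\cD_v)\leq(30mkd)^kn^{-3}=n^{-3+o(1)}$. By Lemma~\ref{lem:low} and a union bound, all degrees exceed $d-k$ with probability $1-o(1)$.

\smallskip
\noindent\textbf{Maximum degree.}
Fix $v$, and suppose that $G\in\cG$ has minimum degree at least $d-k$ and $\deg(v)\geq d+3k$. Form $G'$ by deleting $k$ edges at $v$, one at a time. Before each deletion, the degrees of the two ends sum to at least $2d+k$. Lemma~\ref{lem:edge} gives
$$w(G)\leq(C_0\theta^{2d+k})^kw(G')\leq C_0^kn^{-k-6}w(G')\,.$$
Each $G'$ arises from at most $n^k$ graphs $G$, so this event has probability at most $C_0^kn^{-6}=n^{-6+o(1)}$. Thus, with probability $1-o(1)$, we have $G\in\cG$ and all degrees lie between $d-k$ and $d+3k$.

\smallskip
\noindent\textbf{Cyclic edges.}
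Suppose that this last event holds and that $uv$ is cyclic. Then $G':=G-uv$ satisfies $w(G)\leq C_0n^{-1}e^{2\beta k}w(G')$. The vertices $u$ and $v$ are at $G'$-distance at most 3. Since $G'$ has maximum degree at most $2d$, it arises from $O(nL^3)$ pairs $(G,uv)$. The expected number of cyclic edges, restricted to this event, is therefore $O(L^3e^{2\beta k})=e^{O(\sqrt L)}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Proposition~\ref{prop:small} gives \textit{(i)}. It also allows us to replace $\cM_r(n)$ by $\cM^\ast_r(n)$, so \textit{(ii)} and \textit{(iii)} follow from Lemma~\ref{lem:weight} and Proposition~\ref{prop:graph}.
\end{proof}

\section{The Upper Bound}\label{sec:upper}
We can now match the lower bound of Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The graphs satisfying the conclusion of Proposition~\ref{prop:graph} carry at least half of $Z_n$. Let $G$ be one of them, with degrees $d_v\leq2d$ and degree sum $D$. A two-edge path with no cyclic edge has nonadjacent ends, and no other two-edge path has the same ends. Each cyclic edge lies in at most $4d$ two-edge paths. Consequently
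$$e(G^2)\geq e(G)+\sum_v\binom{d_v}2-\xi\,,\qquad\text{where}\quad\xi:=4d\,e^{C\sqrt L}\,,$$
and so $w(G)\leq e^{\beta\xi}m^{-D/2}\prod_v\theta^{\binom{d_v}2}$. Grouping the graphs by degree sequence gives
$$Z_n\leq2e^{\beta\xi}\sum_{\substack{2\leq D\leq n^2\\ D\text{ even}}}(D-1)!!\sum_{d_1+\cdots+d_n=D}\ \prod_va_{d_v}\,.$$
Fix $D$ and put $x:=\sqrt D$. The inner sum is at most $\phi(x)^nx^{-D}$, and $(D-1)!!=O(x^De^{-x^2/2})$ by \eqref{eq:stirling}. Each value of $D$ therefore contributes $O(e^{\Psi_r(n)})$, which proves
$$\ln Z_n\leq\Psi_r(n)+\beta\xi+O(L)\,.$$
Together with Lemmas~\ref{lem:weight} and~\ref{lem:lower} and Proposition~\ref{prop:small}, this gives the first formula after increasing $C$. The second follows from Lemma~\ref{lem:Psi}.
\end{proof}

\section{Failure of the Limit Law}\label{sec:logic}
In this section we prove Theorem~\ref{thm:logic}. For points $v,z,y$ and a set $A\subseteq[n]$, define
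\begin{align*}
U(v,z)&:=\{x:\rho(v,x)=m-1\text{ and }\rho(z,x)=r\}\,,\\
\tr_A(y)&:=\{a\in A:\rho(y,a)=r\}\,.
\end{align*}
The pair $(v,z)$ \emph{codes} a family $\cF$ of subsets of $A$ if $y\mapsto\tr_A(y)$ is a bijection from $U(v,z)$ to $\cF$.

\begin{lemma}\label{lem:code}
Almost every $\rho\in\cM_r(n)$, with short graph $G$, has the following properties:
\begin{enumerate}[label=\textit{(\roman*)}]
\item For every $v$ and every $A\subseteq N_G(v)$ with $|A|\leq\sqrt L$, there is $z$ with $U(v,z)=A$.
\item For every $A\subseteq[n]$ with $|A|\leq L^{1/4}$, every family of at most $\sqrt L$ subsets of $A$ is coded by some pair.
\end{enumerate}
\end{lemma}
\begin{proof}
By Propositions~\ref{prop:small} and~\ref{prop:graph}, we may take $\rho$ uniform in $\cM^\ast_r(n)$ and condition on a short graph whose degrees are all $d+O(\sqrt L)$. By Lemma~\ref{lem:weight}, the pairs outside $G^2$ then have distance $r$ independently with probability $1/m$.

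For \textit{(i)}, fix $v$ and $A$. At least $n/2$ points $z$ are at $G$-distance at least 4 from $v$. For these points the events $U(v,z)=A$ are independent, and each has probability
$$m^{-|A|}\theta^{\deg(v)-|A|}=n^{-1/2-o(1)}\,.$$
They all fail with probability at most $\exp(-n^{1/3})$. There are at most $n2^{2d}=n^{O(1)}$ choices of $(v,A)$, so a union bound applies.

For \textit{(ii)}, fix $A$ and distinct subsets $A_1,\dots,A_q$ with $q\leq\sqrt L$. Greedily choose at least $n/L^3$ vertices $v$ that have pairwise $G$-distance at least 3 and are at $G$-distance at least 4 from $A$. For each such $v$, fix distinct neighbors $y_1,\dots,y_q$. The event that $\tr_A(y_i)=A_i$ for all $i$ has probability at least $m^{-q|A|}\geq m^{-L^{3/4}}=n^{-o(1)}$. These events are independent for different $v$, so they all fail with probability at most $\exp(-\sqrt n)$. There are only $e^{O(L^{5/4})}$ choices of $A$ and the family. Hence, with probability $1-o(1)$, every choice has a successful $v$. By \textit{(i)}, the corresponding set $\{y_1,\dots,y_q\}$ equals $U(v,z)$ for some $z$.
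\end{proof}

Let $t_1:=1$ and $t_{i+1}:=2^{t_i}$. A \emph{tower of height $h$} is a set $A$ together with a chain $\emptyset\neq T_1\subsetneq\cdots\subsetneq T_h=A$ and a graph $F$ on $A$ satisfying the following condition. Writing $A_1:=T_1$ and $A_i:=T_i\setminus T_{i-1}$ for $i\geq2$, we require that $|A_1|=1$ and that $y\mapsto N_F(y)\cap A_i$ is a bijection from $A_{i+1}$ to the power set of $A_i$ for each $i<h$. Thus $|A_i|=t_i$ and $t_h\leq|A|\leq2t_h$.

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
A \emph{tower code} is a tuple $(v_0,z_0,v_1,z_1,v_2,z_2)$ such that, on the set $A=U(v_0,z_0)$, the pairs $(v_1,z_1)$ and $(v_2,z_2)$ code the chain and the edge set of a tower. Its \emph{index set} is $U(v_1,z_1)$, whose size is the height of the tower.

Being a tower code is a first-order property. Indeed, membership in $U(v,z)$ and in $\tr_A(y)$ is quantifier-free, and we can quantify over the members of a coded family by quantifying over $U(v,z)$. To say that a map onto a finite power set is surjective, it suffices to say that its image contains the empty set and is closed under adding one element.

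For index sets $Y$ and $Y'$, consider two more first-order properties.
\begin{enumerate}[label=\textit{(\alph*)}]
\item $\mathrm{Even}(Y)$: some pair codes a perfect matching on $Y$.
\item $\mathrm{Less}(Y,Y')$: some pair codes a matching between $Y\setminus Y'$ and $Y'\setminus Y$ that covers the first set but not the second.
\end{enumerate}
The first implies that $|Y|$ is even, and the second implies that $|Y|<|Y'|$. If the conclusions of Lemma~\ref{lem:code} hold and $|Y\cup Y'|\leq L^{1/4}$, then both converses hold too. Let $\sigma$ say that there is a tower code whose index set $Y$ satisfies $\mathrm{Even}(Y)$, and such that no index set $Y'$ of a tower code satisfies $\mathrm{Less}(Y,Y')$.

Let $h$ be large and take $n=n_h:=\lceil\exp((2t_h)^4)\rceil$, so that $2t_h\leq L^{1/4}$ and $d=O(t_h^4)$. Suppose that $\rho$ satisfies the conclusions of Theorem~\ref{thm:structure} and Lemma~\ref{lem:code}. A tower of height $h$ has at most $L^{1/4}$ points, at most $\sqrt L$ edges, and at most $\sqrt L$ sets in its chain. Placing it inside a neighborhood of the short graph, we obtain a tower code of height $h$. No tower code has greater height, because every set $U(v,z)$ has at most $2d<t_{h+1}$ elements.

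Any two index sets therefore have a union of size at most $2h\leq L^{1/4}$. It follows that $\rho$ satisfies $\sigma$ exactly when $h$ is even. Thus $\mu_{n_h}(\sigma)$ tends to 1 along even $h$ and to 0 along odd $h$.
\end{proof}

\end{document}
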